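\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf 1}

\title{The isomorphism problem for 0-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two Coxeter systems of finite rank are isomorphic whenever their 0-Hecke algebras over some field are isomorphic. It follows that the Iwahori--Hecke algebra with parameter $q$ over a nonzero commutative ring is a complete invariant of Coxeter systems of finite rank if and only if $q$ is not a unit.
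\end{abstract}

\maketitle

\section{Introduction}

A Coxeter group does not determine its Coxeter diagram. For instance, the dihedral group of order $12$ is also of type $A_1\times A_2$, and many further examples arise from diagram twisting \cite{BMMN}. The task of deciding which diagrams give the same group is surveyed in \cite{Mu}. Right-angled Coxeter groups are among those which do determine their diagram \cite{Ra}.

The same question can be asked for Iwahori--Hecke algebras. For right-angled systems, isomorphisms of Hecke algebras and of their operator algebraic completions are studied in \cite{CKL,RS}. In general a lot of information can be lost. Diagram twists survive as long as the parameter $q$ is invertible, and the complex group algebra of a finite group records nothing but the character degrees.

At $q=0$ one obtains the 0-Hecke algebra, which is generated by idempotents subject to the braid relations. For finite Coxeter groups its simple modules were classified by Norton \cite{No}. The extensions between them were computed in \cite{DHT} for type $A$ and in \cite{Fa} for all finite types. Ganyushkin and Mazorchuk proved that the Hecke--Kiselman monoids, which include the simply laced 0-Hecke monoids, determine their diagrams \cite[Theorem 16]{GM}. An isomorphism of these monoids has to respect the generators, but an isomorphism of algebras does not. To our knowledge, the isomorphism problem for the algebras has been open.

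In this article we solve it for all Coxeter systems of finite rank and all fields: the 0-Hecke algebra determines the Coxeter matrix. Hence so does the generic Hecke algebra over $\Z[q]$, although the one over $\Z[q,q^{-1}]$ does not. As a special case, right-angled Coxeter systems are distinguished by their group algebras over any field of characteristic other than $2$.

Section~\ref{sec:background} fixes notation and describes the extensions between one-dimensional modules. In Section~\ref{sec:lifting} we examine when such extensions can be stacked on top of each other. Section~\ref{sec:infinite} recovers the infinite entries of the Coxeter matrix from ranks of idempotents. Both tools are combined in Section~\ref{sec:main}, where the main result, Theorem~\ref{thm:main}, is proved.

\section{Background}\label{sec:background}

Throughout, $k$ is a field and modules are finite dimensional. The symmetric difference of two sets is written $J+K$, and $J+s:=J+\{s\}$. We put $J+2^U:=\{J+A\mid A\subseteq U\}$. Moreover, $J_s:=1$ if $s\in J$ and $J_s:=0$ otherwise.

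\subsection{Coxeter systems}

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $m$. So $m(s,s)=1$, and $m(s,t)=m(t,s)\in\{2,3,\dots,\infty\}$ for $s\neq t$. Two Coxeter systems are \emph{isomorphic} if a bijection of their generating sets identifies their Coxeter matrices. We encode the finite and the infinite entries of $m$ separately.

An \emph{edge} is a set $e=\{s,t\}$ with $3\leq m(s,t)<\infty$, and $m(e):=m(s,t)$ is its \emph{label}. The edges form a graph $\Gamma$ on $S$. The words neighbor, degree and component refer to $\Gamma$. For $J\subseteq S$ let $\partial J$ be the set of edges with exactly one end in $J$. These edges are \emph{cut} by $J$, and $J$ is \emph{uncut} if $\partial J=\emptyset$. Note that $\partial(J+K)=\partial J+\partial K$ and that $\partial s:=\partial\{s\}$ is the set of edges at $s$. A \emph{star} is a nonempty set of edges with a common vertex, and every such vertex is a \emph{center} of the star.

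Next, put $N(s):=\{t\in S\mid m(s,t)<\infty\}$, so that $s\in N(s)$. For $A,B\subseteq S$ let
\[
A^\perp:=\{t\in S\mid m(a,t)=\infty\text{ for all }a\in A\}
\]
and write $A\perp B$ if $B\subseteq A^\perp$. A set is \emph{linked} if it is not the union of two nonempty sets $A\perp B$. We define a preorder on $S$ by
\[
s\preceq t\iff N(s)\subseteq N(t).
\]
Then $s\preceq t$ implies $s\in N(t)$. If $N(s)=N(t)$, we call $s$ and $t$ \emph{twins} and write $s\sim t$. The notation $s\prec t$ means $s\preceq t$ and $s\not\sim t$. Finally, $\dn A:=\{s\mid s\preceq a\text{ for some }a\in A\}$.

\subsection{0-Hecke algebras}

The \emph{0-Hecke algebra} $H=H_k(W,S)$ is the unital $k$-algebra with generators $\pi_s$, $s\in S$, and relations $\pi_s^2=\pi_s$ and
\[
\pi_s\pi_t\pi_s\cdots=\pi_t\pi_s\pi_t\cdots\qquad(m(s,t)\text{ factors on each side})
\]
for $s\neq t$ with $m(s,t)<\infty$. Its one-dimensional modules are the \emph{characters} $\chi_J$, $J\subseteq S$, on which $\pi_s$ acts as $J_s$.

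Let $a$ and $b$ be simultaneously triangularizable idempotent operators on a finite dimensional space $V$, and let $z:=a+b-1$. Since $z^2$ commutes with $a$ and $b$, there is a decomposition $V=V^0\oplus V^1$, stable under both, such that $z$ is nilpotent on $V^0$ and invertible on $V^1$. The composition factors on which $a\neq b$ are those of $V^0$, and $z$ acts as zero on each of them. We use this notation for $a=\pi_s$ and $b=\pi_t$ whenever the pair $s,t$ is clear.

\begin{lem}\label{lem:braid}
The braid relation with $m$ factors holds for $a$ and $b$ if and only if $a=b$ on $V^1$ and $z^{m-1}=0$ on $V^0$.
\end{lem}

\begin{proof}
Right multiplication by $z$ appends the next letter to a nonempty alternating word in $a$ and $b$. So the relation reads $(a-b)z^{m-1}=0$. Now $z$ is invertible on $V^1$ and $a-b$ is invertible on $V^0$.
\end{proof}

\subsection{Extensions of characters}

Let $V$ be a module. On an extension $V\oplus kv$ of $\chi_K$ by $V$, each $\pi_g$ has an eigenvector $v+w_g$ with $w_g\in V$ for the eigenvalue $K_g$. Conversely, any vectors $w_g\in V$ define idempotent operators on $V\oplus kv$ in this way, and only the braid relations have to be checked.

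Let $J\neq K$. We write $\xi\colon K\to J$ for a \emph{class} $\xi\in\Ext^1_H(\chi_K,\chi_J)$ and call $D=J+K$ its \emph{domain}. Distinct $s,t\in D$ are \emph{tied} if $m(s,t)<\infty$ and $\{s,t\}\notin\partial J$. This condition is symmetric in $J$ and $K$. The next lemma extends the computation in \cite{Fa} to arbitrary $W$.

\begin{lem}\label{lem:ext}
The space $\Ext^1_H(\chi_K,\chi_J)$ consists of the functions $\xi\colon D\to k$ that agree on tied elements, modulo the constant functions.
\end{lem}

\begin{proof}
Let $x$ span $\chi_J$. For $g\notin D$ the operator $\pi_g$ is a scalar. For $g\in D$ the vector $w_g=\xi(g)x$ is unique, and another choice of $v$ adds a constant to $\xi$. Let $s,t\in D$ be distinct with $m(s,t)<\infty$. If $J_s=J_t$, then by Lemma~\ref{lem:braid} the braid relation means $\xi(s)=\xi(t)$. If $J_s\neq J_t$, then
\begin{equation}\label{eq:z}
zx=0\quad\text{and}\quad zv=(J_s-K_s)\big(\xi(t)-\xi(s)\big)x.
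\end{equation}
So the relation means $\xi(s)=\xi(t)$ for $m(s,t)=2$ and always holds for $m(s,t)\geq3$.
\end{proof}

The \emph{support} $\supp\xi$ is the set of edges $\{s,t\}\subseteq D$ with $\xi(s)\neq\xi(t)$. It lies in $\partial J\cap\partial K$. The following properties are immediate.
\begin{enumerate}
\item[(E1)] If $s,t\in D$, $t\in N(s)$ and $\xi(s)\neq\xi(t)$, then $\{s,t\}\in\supp\xi$. In particular, a nonzero class with linked domain has nonempty support.
\item[(E2)] If $\{s,t\}\in\supp\xi$ and $u\in D\setminus\{s,t\}$ lies in $N(s)\cap N(t)$, then $\{u,s\}$ or $\{u,t\}$ belongs to $\supp\xi$.
\end{enumerate}
If $t\in D$ is not tied to any element, its indicator function defines a class $\one_t$.

\begin{exa}\label{exa:running}
Let $S=\{s,t,u\}$ with $m(s,t)=3$, $m(s,u)=2$ and $m(t,u)=\infty$. Then $t\prec s$ and $u\prec s$. There is an automorphism of $H$ which fixes $\pi_s$ and $\pi_t$ and sends $\pi_u$ to $\pi_s+\pi_u-2\pi_s\pi_u$. It turns a nonzero class $\{t\}\to\{s\}$ into a class $\{t\}\to\{s,u\}$. The domain grows, but both classes are supported on the edge $\{s,t\}$.
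\end{exa}

\section{Lifting extensions along strings}\label{sec:lifting}

The lemmas of this section express properties of supports in terms of the module category. This will allow us to transport them along an isomorphism in Section~\ref{sec:main}.

A pair $(J,L)$ of distinct subsets of $S$ is \emph{thin} if $\Ext^1_H(\chi_J,\chi_L)$ has dimension one. All nonzero classes $J\to L$ and $L\to J$ then have the same support, the \emph{support of the pair}. The smallest label in it is the \emph{weight} of the pair, with weight $\infty$ for an empty support. If $e\in\partial J$, then $(J,J+e)$ is thin with support $\{e\}$.

A \emph{string} of a thin pair $(J,L)$ is a module with a composition series whose factors, read from the top, are $\chi_J,\chi_L,\chi_J,\dots$ and in which any two consecutive factors form a nonsplit extension. If the weight $\mu$ is finite, a string of length $\mu-1$ is called \emph{full}. Given a surjection $V\to\chi_J$, a class $\xi\colon K\to J$ \emph{lifts to $V$} if it comes from $\Ext^1_H(\chi_K,V)$.

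\begin{lem}\label{lem:strings}
Let $(J,L)$ be thin of weight $\mu$.
\begin{enumerate}
\item A string of length $\ell$ exists if and only if $\ell\leq\mu-1$.
\item If $\supp\xi$ contains an edge of label $\mu$ from the support of $(J,L)$, then $\xi\colon K\to J$ does not lift to a full string.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a module has a composition series of length $\ell\geq2$ in which all extensions of consecutive factors have the edge $e$ in their support. By \eqref{eq:z}, the operator $z$ of $e$ satisfies $z^{\ell-1}\neq0$. Thus $\ell\leq m(e)-1$ by Lemma~\ref{lem:braid}. This gives (2) and the bound in (1).

Let $\ell\leq\mu-1$. Take a basis $x_1,\dots,x_\ell$ and put $x_{\ell+1}:=0$. Define idempotents by $(ax_i,bx_i)=(x_i,x_{i+1})$ for odd $i$ and $(ax_i,bx_i)=(x_{i+1},x_i)$ for even $i$. Then $(a+b-1)x_i=x_{i+1}$. A nonzero class $J\to L$ takes two values, say on $D_1$ and $D_2$. Let $\pi_g$ act as $a$ or $1-a$ for $g\in D_1$, as $b$ or $1-b$ for $g\in D_2$ and as a scalar otherwise, always with eigenvalue $J_g$ on the top. If $g\in D_1$, $h\in D_2$ and $m(g,h)<\infty$, then $\{g,h\}$ is in the support. Hence $(\pi_g,\pi_h)$ is $(a,b)$ or $(1-a,1-b)$, and the braid relation holds since $\ell\leq m(g,h)-1$. In all remaining relations the two operators commute.
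\end{proof}

The following criterion produces most of the lifts that we need. We extend the function representing a class by zero outside its domain.

\begin{lem}\label{lem:criterion}
Let $t\in S$ and let $V\to\chi_J$ be a surjection of modules whose composition factors are characters. Assume that it splits over the subalgebra generated by the $\pi_g$ with $g\neq t$. Let $\xi\colon K\to J$ be represented by a function with $\xi(t)=0$. Suppose that for all $g\in N(t)$ with $\xi(g)\neq0$ we have $\{g,t\}\in\supp\xi$ and $z^{m(g,t)-2}V^0=0$, where $z$ and $V^0$ belong to the pair $g,t$. Then $\xi$ lifts to $V$.
\end{lem}

\begin{proof}
Let $x$ span the image of the splitting and define $M=V\oplus kv$ by $w_g:=\xi(g)x$. With respect to the generators other than $\pi_t$, this is the direct sum of the extension $\xi$ and the kernel of $V\to\chi_J$. It remains to consider the pairs $g,t$ with $g\in N(t)$. If $\xi(g)=0$, then $v$ is a common eigenvector and the relation holds. Otherwise $K_g\neq K_t$. Thus $M^1=V^1$ and $zM^0\subseteq V^0$, so that Lemma~\ref{lem:braid} applies.
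\end{proof}

For $e\in\partial J$ we fix a full string $U(J,e)$ of $(J,J+e)$. The generators outside $e$ act on it as scalars.

\begin{lem}\label{lem:lifts}
Let $e\in\partial J$ and let $\xi\colon K\to J$ have domain $D$. Then $\xi$ lifts to $U=U(J,e)$ in each of the following cases.
\begin{enumerate}
\item $e\cap D\neq\emptyset$ and $e\notin\supp\xi$.
\item $e\cap D=\emptyset$ and $\xi$ is constant on $D\cap N(t)$ for some $t\in e$.
\item $e\cap D=\emptyset$ and $\xi$ lifts to the quotient $\bar U$ of length two.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=\{s,t\}$. For $g\notin e$ the operators $\pi_g$ and $\pi_t$ commute on $U$, so $zU^0=0$ for this pair. In case (1) we may assume $t\in D$ and $\xi(t)=0$. Then $\xi(s)=0$, and Lemma~\ref{lem:criterion} applies by (E1). In case (2) it applies to a representative which vanishes on $N(t)$.

Consider case (3). Choose $u\in U$ with nonzero image in $\chi_J$ and $\pi_tu=J_tu$. Write $u=x+y$ with $\pi_sx=J_sx$ and $\pi_sy=(1-J_s)y$. As $\bar U$ does not split, the images $\bar x,\bar y$ form a basis of $\bar U$. The linear map $\lambda\colon\bar U\to U$ with $\bar x\mapsto x$ and $\bar y\mapsto y$ commutes with all $\pi_g$, $g\neq t$. Let a lift $\bar M=\bar U\oplus kv$ be given by vectors $\bar w_g$, and define $M=U\oplus kv$ by $w_g:=\lambda(\bar w_g)$. With respect to the generators other than $\pi_t$, the space $M$ is the direct sum of $\bar M$ and the kernel of $U\to\bar U$.

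Now let $g\in N(t)\setminus\{t\}$. We have $K_t=J_t$, and $\lambda$ maps the $J_t$-eigenspace $k\bar u$ of $\pi_t$ into that of $U$. So if $\pi_g$ and $\pi_t$ have a common eigenvector $v+\bar w$ in $\bar M$, then $v+\lambda(\bar w)$ is one in $M$, and their relation holds. This covers $g=s$, since the lines $\bar w_s+k\bar x$ and $\bar w_t+k\bar u$ meet. In the remaining case $g\neq s$, and the two operators do not commute on $\bar M$. Thus $z\bar M^0\neq0$, whereas $z\bar U^0=0$. It follows that $m(g,t)\geq3$ and $K_g\neq K_t$. Therefore $M^1=U^1$ and $z^2M^0\subseteq zU^0=0$, as required.
\end{proof}

\begin{lem}\label{lem:indicator}
Let $(J,L)$ be thin of weight at least $4$ and $t\in J+L$. Then every class of the form $\one_t\colon K\to J$ lifts to the string of length two of $(J,L)$.
\end{lem}

\begin{proof}
Let $V$ be the extension $\one_t\colon J\to K$. By (E1) and Lemma~\ref{lem:criterion}, a nonzero class $L\to J$ lifts to $V$, because its support has labels at least $4$ and $\dim V=2$. Dualize the resulting module by means of the anti-automorphism of $H$ which fixes the generators. This reverses both classes and changes their functions only by a sign.
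\end{proof}

For edges of label $3$ we use Yoneda products instead. Orient the edges arbitrarily. For an edge $e$ from $s$ to $t$ put $\xi(e):=\xi(s)-\xi(t)$ if $e$ lies in the domain of $\xi$, and $\xi(e):=0$ otherwise.

\begin{lem}\label{lem:products}
There are linearly independent elements $\rho_e\in\Ext^2_H(\chi_J,\chi_J)$, indexed by the edges $e\in\partial J$ of label $3$, such that
\[
\xi\eta=\sum_e\xi(e)\eta(e)\rho_e
\]
for all $K\neq J$, $\eta\colon J\to K$ and $\xi\colon K\to J$.
\end{lem}

\begin{proof}
We show that $\sum_i\xi_i\eta_i=0$ if and only if $\sum_i\xi_i(e)\eta_i(e)=0$ for all these edges. The lemma follows by taking for $\rho_e$ a suitable product with $K=J+e$.

The sum vanishes precisely if there is a module $M$ with the three layers $\chi_J$, $\bigoplus_i\chi_{K_i}$, $\chi_J$ which realizes the given classes. In each $\pi_g$ only the corner entry, from the top layer to the bottom one, remains to be chosen. Since these two layers carry the same eigenvalue, exactly one choice makes $\pi_g$ idempotent.

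Let $s\neq t$ with $m(s,t)<\infty$. We apply Lemma~\ref{lem:braid}. Of $M^0$ and $M^1$, the summand which does not involve the outer layers satisfies the relation already. If $J_s=J_t$, then on $M^1$ the idempotents $\pi_s$ and $\pi_t$ agree outside the corner, and so they are equal. If $J_s\neq J_t$ and $m(s,t)=2$, the same holds for $\pi_s$ and $1-\pi_t$ on $M^0$. Finally, let $e=\{s,t\}\in\partial J$. On $M^0$ we have $z^3=0$, and by \eqref{eq:z} the only possibly nonzero entry of $z^2$ is $-\sum_i\xi_i(e)\eta_i(e)$. Thus a condition arises exactly for $m(e)=3$, and it is the stated one.
\end{proof}

\section{Ranks of idempotents and infinite labels}\label{sec:infinite}

From now on, $(W',S')$ is a second Coxeter system of finite rank, with Coxeter matrix $m'$ and graph $\Gamma'$, and we fix an isomorphism of $k$-algebras $H_k(W,S)\cong H_k(W',S')$. We write $\varphi$ for the induced maps on modules and on classes, and also for the bijection $2^S\to2^{S'}$ given by $\varphi(\chi_J)=\chi_{\varphi(J)}$. Everything that we prove for $\varphi$ holds for $\varphi^{-1}$ as well.

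We first describe the relation $\perp$ without reference to the generators.

\begin{lem}\label{lem:perp}
Let $J,A,B\subseteq S$. Then $A\perp B$ if and only if there is an $L\subseteq S$ such that every idempotent of $H$ has the same rank on $\chi_J\oplus\chi_L$ as on $\chi_{J+A}\oplus\chi_{J+B}$.
\end{lem}

\begin{proof}
Assume that $L$ exists. The idempotents $\pi_g$ show that $A\cap B=\emptyset$ and $L=J+A+B$. If $s\in A$, $t\in B$ and $m(s,t)<\infty$, then the alternating product of $m(s,t)$ factors $\pi_s$ and $\pi_t$ is idempotent. It acts on $\chi_I$ as $I_sI_t$. So it is nonzero on exactly one of the four characters, which is impossible.

Conversely, let $A\perp B$ and $L:=J+A+B$. The matrix
\[
u(\tau):=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\tau&1\end{pmatrix}\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\in\mathrm{SL}_2(k[\tau])
\]
is the identity at $\tau=0$ and antidiagonal at $\tau=1$. Let $\pi_g$ act on $k[\tau]^2$ as $\diag(J_g,L_g)$ for $g\notin A$ and as $u(\tau)\diag(J_g,L_g)u(\tau)^{-1}$ for $g\in A$. Two of these operators commute unless one belongs to $A$ and the other to $B$, in which case no relation is imposed. We obtain a representation which specializes to the two direct sums at $\tau=0$ and $\tau=1$. An idempotent matrix over $k[\tau]$ has the same rank at all values of $\tau$.
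\end{proof}

\begin{prop}\label{prop:theta}
For each $J\subseteq S$ there is a bijection $\theta_J\colon S\to S'$ such that
\begin{enumerate}
\item $m(s,t)=\infty$ if and only if $m'(\theta_Js,\theta_Jt)=\infty$,
\item $\theta_J(A^\perp)=\big(\varphi(J+A)+\varphi(J)\big)^\perp$ for all $A\subseteq S$,
\item $\varphi(J+2^U)=\varphi(J)+2^{\theta_JU}$ for all $U\subseteq S$ with $U=\dn U$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:perp}, the bijection $A\mapsto A^*:=\varphi(J+A)+\varphi(J)$ preserves $\perp$ in both directions. Call the sets $A^\perp$ \emph{flats}. The subsets of the flat $F=A^\perp$ are mapped onto the subsets of the flat $F':=(A^*)^\perp$. Hence $F\mapsto F'$ is a bijection of flats which respects inclusion and cardinality.

The smallest flat containing $s$ is $\dn s$. Let $n(F)$ be the number of $s$ with $\dn s=F$. Then $|F|=\sum_En(E)$, summed over the flats $E\subseteq F$. By induction, $n(F)=n(F')$. So we can choose a bijection $\theta_J$ with $\dn\theta_Js=(\dn s)'$ for all $s$. It maps each flat $F$ onto $F'$, which gives (2), and (3) for flats. Moreover, $m(s,t)=\infty$ if and only if $A\perp B$ for all $A\subseteq\dn s$ and $B\subseteq\dn t$. This gives (1).

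For (3) in general we recall a standard fact. If $Q\neq\emptyset$ is a set of vertices of a hypercube, each of which has at least $d$ neighbors in $Q$, then $|Q|\geq2^d$, with equality only for a subcube. Indeed, split $Q$ along a coordinate on which it is not constant and use induction on $d$. In the case of equality both halves are subcubes of dimension $d-1$, and every vertex has a neighbor in the other half.

Now let $Q:=\varphi(J+2^U)$. For $K\in J+2^U$ and $u\in U$ we have $\varphi(K)+\theta_Ku\in\varphi(K+2^{\dn u})\subseteq Q$. Thus $Q$ is a subcube of dimension $|U|$, and $K=J$ shows that its directions are $\theta_JU$.
\end{proof}

Note that $\theta_J$ preserves $\preceq$ and that $\theta_J^{-1}$ has the same properties for $\varphi^{-1}$ and $\varphi(J)$.

\begin{cor}\label{cor:theta}
Let $J,K\subseteq S$, $D:=J+K$ and $D':=\varphi(J)+\varphi(K)$.
\begin{enumerate}
\item $D$ is linked if and only if $D'$ is linked.
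\item $|\dn D|=|\dn D'|$.
\item If $D\subseteq\dn s$ and $t\not\prec s$, then $\theta_Jt\sim\theta_Kt$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:perp}, in which necessarily $L=J+A+B$. Proposition~\ref{prop:theta}(3) gives $D'\subseteq\theta_J(\dn D)$, and (2) follows by symmetry. In (3), the same proposition shows that $\theta_JU=\theta_KU$ for $U=\dn s$ and for $U=\dn\{s,t\}$. Now $t$ is a greatest element of $\dn s$ if $t\sim s$, and of $\dn\{s,t\}\setminus\dn s$ otherwise.
\end{proof}

\section{The reconstruction of the Coxeter matrix}\label{sec:main}

It remains to locate the edges. By Lemma~\ref{lem:strings}(1), $\varphi$ preserves thin pairs together with their weights. A set $J$ is uncut if and only if it belongs to no thin pair of finite weight. Hence $\varphi$ preserves uncut sets.

Until the end of Proposition~\ref{prop:component} we fix an uncut set $I\subseteq S$ and put
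\[
\theta:=\theta_I,\qquad A_s:=\varphi(I+s)+\varphi(I)\quad\text{for }s\in S.
\]
Then $\partial(I+s)=\partial s$, $\partial\varphi(I+s)=\partial A_s$ and $A_s\subseteq\dn\theta s$. Our aim is to show that $\partial A_s$ consists of all edges at one vertex of $\Gamma'$.

\begin{exa}
For the automorphism of Example~\ref{exa:running} and $I=\emptyset$ we have $A_s=\{s,u\}$ and $A_t=\{t\}$. So $A_s$ is not a singleton, but $\partial A_s=\partial s$.
\end{exa}

\begin{lem}\label{lem:sigma}
Let $s\in S$ and $J:=I+s$.
\begin{enumerate}
\item For $e\in\partial s$, the support of the pair $(\varphi(J),\varphi(J+e))$ is a single edge $\sigma(e)$. The map $\sigma\colon\partial s\to\partial A_s$ is a bijection which preserves labels.
\item The support of the pair $\big(J,\varphi^{-1}(\varphi(J)+\sigma(e))\big)$ contains $e$.
\item If $e_1,e_2\in\partial s$ and $\xi$ is the class $\one_s\colon J+(e_1\cup e_2)\to J$, then $\supp\varphi(\xi)=\{\sigma(e_1),\sigma(e_2)\}$.
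\end{enumerate}
\end{lem}

\begin{proof}
Put $J':=\varphi(J)$. For $e\in\partial s$ let $\Sigma(e)\subseteq\partial J'$ be the support of the image of $(J,J+e)$. For $f\in\partial J'$ let $\Sigma'(f)\subseteq\partial s$ be the support of the preimage of $(J',J'+f)$. The smallest labels in these sets are $m(e)$ and $m'(f)$. In particular, $s$ lies in the domain of each such preimage. We say that $e$ \emph{owns} $f$ if $f\in\Sigma(e)$ and $m'(f)=m(e)$. Each $e$ owns at least one edge. We make three observations.

(a) \emph{If $e$ owns $f$, then $f\notin\Sigma(\tilde e)$ for $\tilde e\neq e$.} A nonzero class $J+\tilde e\to J$ lifts to $U(J,e)$ by Lemma~\ref{lem:lifts}(1). Apply $\varphi$ and Lemma~\ref{lem:strings}(2).

(b) \emph{If $e$ owns $f$, then $e\in\Sigma'(f)$.} By Lemma~\ref{lem:strings}(2), a nonzero class $J'+f\to J'$ does not lift to $\varphi(U(J,e))$. So its preimage does not lift to $U(J,e)$, and Lemma~\ref{lem:lifts}(1) gives the claim.

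(c) \emph{Let $e\in\Sigma'(f)$ with $m(e)=m'(f)\geq4$, and let $\xi=\one_s$ be a class ending in $J$ with $e\in\supp\xi$. Then $f\in\supp\varphi(\xi)$.} By Lemmas~\ref{lem:strings}(2) and~\ref{lem:indicator}, $\xi$ does not lift to $\varphi^{-1}(U(J',f))$, but it lifts to the quotient of length two. The same holds for $\varphi(\xi)$ and $U(J',f)$. Now use parts (1) and (3) of Lemma~\ref{lem:lifts}.

Taking for $\xi$ in (c) the class with domain $e$, we see that every $f\in\partial J'$ of label at least $4$ is owned. By Lemma~\ref{lem:products}, the number of edges of label $3$ in $\partial J$ is the dimension of the span of the products $\xi\eta$. So $\partial J'$ has equally many, and by (a) all of them are owned. Again by (a), the sets $\Sigma(e)$ partition $\partial J'$, and $e$ owns every edge of $\Sigma(e)$.

Suppose that $f_1,f_2\in\Sigma(e)$ are distinct. By (b), the edge $e$ is of smallest label in both $\Sigma'(f_1)$ and $\Sigma'(f_2)$. By Lemma~\ref{lem:strings}(2) for the preimages, a nonzero class $J'+f_1\to J'$ does not lift to $U(J',f_2)$. Parts (1) and (2) of Lemma~\ref{lem:lifts} then give $f_1\cap f_2=\emptyset$ and $f_1\subseteq N(t)$ for $t\in f_2$. The first conclusion shows that the edges of $\Sigma(e)$ are pairwise disjoint. The second one and (E2) yield an edge of $\Sigma(e)$ from $t$ to an end of $f_1$. This contradiction proves (1), and (2) is (b).

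Let $\xi$ be as in (3). It lifts to $U(J,e)$ for $e\in\partial s\setminus\{e_1,e_2\}$, so that $\sigma(e)\notin\supp\varphi(\xi)$ for these $e$. If $m(e_i)\geq4$, then $\sigma(e_i)\in\supp\varphi(\xi)$ by (2) and (c). For label $3$, note that by (1) the map $\varphi$ sends each $\rho_e$ to a nonzero multiple of $\rho_{\sigma(e)}$. Let $\eta$ be the class $\one_s$ in the direction opposite to $\xi$. If $m(e_i)=3$, then $\rho_{e_i}$ occurs in $\xi\eta$. Hence $\rho_{\sigma(e_i)}$ occurs in $\varphi(\xi)\varphi(\eta)$, and $\sigma(e_i)\in\supp\varphi(\xi)$.
\end{proof}

For an edge $e=\{s,t\}$ we have $(I+s)+e=I+t$, so $\sigma(e)$ is the same for both ends of $e$. It is the support of a thin pair with domain
\[
D_e:=A_s+A_t.
\]
Since $\sigma(e)\subseteq D_e$ is cut by $A_s$, we can write $\sigma(e)=\{a_{st},a_{ts}\}$ with $a_{st}\in A_s\setminus A_t$ and $a_{ts}\in A_t\setminus A_s$. Thus $a_{st}\preceq\theta s$ and $a_{ts}\preceq\theta t$. On the other hand, Lemma~\ref{lem:sigma}(2) and Corollary~\ref{cor:theta}(2) give $|\dn e|\leq|\dn\sigma(e)|$. Therefore
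\begin{equation}\label{eq:down}
D_e\subseteq\dn\{\theta s,\theta t\}=\dn\sigma(e).
\end{equation}
Moreover, (E2) implies
\begin{equation}\label{eq:common}
D_e\cap N(a_{st})\cap N(a_{ts})=\sigma(e).
\end{equation}

\begin{lem}\label{lem:star}
Let $s\in S$ have positive degree. Then $\partial A_s$ is a star. For every nonzero class $\xi\colon K\to I+s$ with linked domain, $\supp\varphi(\xi)=\sigma(\supp\xi)$.
\end{lem}

\begin{proof}
Let $e_1=\{s,t\}$ and $e_2=\{s,u\}$ be distinct edges. By \eqref{eq:down}, some $c\in\sigma(e_1)$ satisfies $c\succeq\theta s\succeq a_{su}$. Thus $\sigma(e_2)\subseteq N(c)$. From Lemma~\ref{lem:sigma}(3) and (E2) it follows that $\sigma(e_1)$ and $\sigma(e_2)$ meet. As $\partial A_s$ contains no triangle, it is a star.

Put $J:=I+s$. By (E1) and Corollary~\ref{cor:theta}(1), both $\xi$ and $\varphi(\xi)$ have nonempty support. So their domains meet all edges of the stars $\partial s$ and $\partial A_s$, respectively. Let $e\in\partial s$. If $e\notin\supp\xi$, then $\xi$ lifts to $U(J,e)$, and so $\sigma(e)\notin\supp\varphi(\xi)$ by Lemma~\ref{lem:strings}(2). If $\sigma(e)\notin\supp\varphi(\xi)$, then $\varphi(\xi)$ lifts to $U(\varphi(J),\sigma(e))$, and so $e\notin\supp\xi$ by Lemmas~\ref{lem:sigma}(2) and~\ref{lem:strings}(2).
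\end{proof}

Let $L\subseteq S'$ and $c\in S'$. If $\partial L=\partial c$, then $L+c$ is uncut. Applying the last two lemmas to $\varphi^{-1}$ and this uncut set, we obtain:
\begin{equation}\label{eq:inverse}
\text{If $\partial L=\partial c\neq\emptyset$, then $\partial\varphi^{-1}(L)$ is a star with $\deg c$ edges.}
\end{equation}

\begin{lem}\label{lem:twins}
Let $e=\{s,t\}$ be an edge. Then $a_{st}\sim\theta s$, $a_{ts}\sim\theta t$ and $\partial A_s\cap\partial A_t=\{\sigma(e)\}$.
\end{lem}

\begin{proof}
Put $a:=a_{st}\preceq\theta s$ and $b:=a_{ts}\preceq\theta t$. By \eqref{eq:down}, each of $\theta s$ and $\theta t$ lies in $\dn a\cup\dn b$. If $s$ and $t$ are incomparable, this forces $a\sim\theta s$ and $b\sim\theta t$.

Otherwise we may assume $t\preceq s$. Then $N(\theta t)\subseteq N(a)\cup N(b)$. Suppose that some $v\in N(\theta t)$ is missing from $N(c)$ for a $c\in\{a,b\}$. There are classes $\one_c$ ending in $\varphi(I+s)$ with the linked domains $\{a,b\}$ and $\{a,b,v\}$. Both have support $\{\sigma(e)\}$. By Lemma~\ref{lem:star}, their preimages $K_1\to I+s$ and $K_2\to I+s$ have support $\{e\}$. Since $N(s)\cap N(t)=N(t)$, property (E2) gives $K_1,K_2\in I+t+2^{\{t\}^\perp}$. We apply Proposition~\ref{prop:theta} first at $I+t$ and then at $I$ and obtain
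\[
\{v\}=\varphi(K_1)+\varphi(K_2)\subseteq A_t^\perp=\{\theta t\}^\perp,
\]
a contradiction. Thus $\theta t\preceq a$ and $\theta t\preceq b$. It follows that $b\sim\theta t$ and $b\preceq a$, and so $a\sim\theta s$.

Finally, any other edge in $\partial A_s\cap\partial A_t$ meets $\sigma(e)$. By symmetry we may write it as $\{a,v\}$ with $v\neq b$. Then $v\in A_t\setminus A_s$. Hence $v\in D_e$ and $v\preceq\theta t\sim b$, which contradicts \eqref{eq:common}.
\end{proof}

A priori, the star $\partial A_s$ may omit some edges at its center. The next lemma excludes this in two situations which together cover all cases.

\begin{lem}\label{lem:full}
Let $c$ be a center of $\partial A_s$. Each of the following conditions implies $\partial A_s=\partial c$.
\begin{enumerate}
\item There is an edge $e=\{s,t\}$ such that $\sigma(e)=\{c,d\}$ for a center $d$ of $\partial A_t$, and $c\in A_s$ or $\deg t\geq2$.
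\item $\deg s\geq2$, and $c$ is a center of $\partial A_t$ for all neighbors $t$ of $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Call the components of $\Gamma'-c$ \emph{branches}. A branch is either contained in $A_s$ or disjoint from it. So either all or none of the edges from $c$ to a given branch are cut by $A_s$.

(1) Let $Y$ be the union of the branches which are joined to $c$ by an edge not cut by $A_s$. Then $\partial(A_s+Y)=\partial c$. The edges meeting $Y$ avoid $d$, so they are cut neither by $A_s$ nor by $A_t$. As $c\in D_e$, we get $Y\subseteq D_e$.

We claim that $Y\subseteq\dn\theta s$. If $c\in A_s$, then $Y\subseteq A_s$ and the claim holds. Otherwise $Y\subseteq A_t$, $d\in A_s\setminus A_t$, and $t$ has a neighbor $w\neq s$. The edge $\sigma(\{t,w\})=\{a_{tw},d\}$ is not cut by $A_s$, by Lemma~\ref{lem:twins}. Thus $a_{tw}\in A_s$ and $\theta t\sim a_{tw}\preceq\theta s$. The claim follows.

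By the claim, $L:=\varphi(I)+A_s+Y$ equals $\varphi(I+B)$ for some $B\subseteq\dn s$. By \eqref{eq:inverse}, $\partial B$ is a star with $\deg c$ edges. Restrict a nonzero class $\varphi(I+s)\to\varphi(I+t)$ from $D_e$ to $D_e\setminus Y$. This gives a class $L\to\varphi(I+t)$ with support $\{\sigma(e)\}$, whose domain is linked by \eqref{eq:down}. By Lemma~\ref{lem:star}, its preimage has support $\{e\}$. The domain of the preimage is $B+t$, so $s\in B$ and $t\notin B$. If $\{t,w\}\in\partial B$ with $w\neq s$, then $w\in B\subseteq N(s)$ and $w\in N(t)$, against (E2). Hence $s$ is a center of $\partial B$, and $\deg c\leq\deg s=|\partial A_s|$.

(2) For $e=\{s,t\}\in\partial s$ write $\sigma(e)=\{c,d_e\}$, and let $Y_e$ be the branch containing $d_e$. The edges inside $Y_e$ are cut neither by $A_s$ nor by $A_t$. Thus $Y_e\subseteq D_e$, and a nonzero class $\varphi(I+t)\to\varphi(I+s)$ is constant on $Y_e$. Its value at $c$ is different, so $N(c)\cap Y_e=\{d_e\}$ by (E1).

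Let $D$ be the union of $\{c\}$ and all $Y_e$, and put $L:=\varphi(I+s)+D$. We have shown that $\one_c\colon L\to\varphi(I+s)$ is a class with linked domain and support $\partial A_s$. Furthermore, $\partial D=\partial c\setminus\partial A_s$, so that $\partial L=\partial c$. By \eqref{eq:inverse} and Lemma~\ref{lem:star}, $\partial\varphi^{-1}(L)$ is a star with $\deg c$ edges which contains $\partial s$. As $\deg s\geq2$, this star equals $\partial s$. Hence $\deg c=|\partial A_s|$.
\end{proof}

\begin{prop}\label{prop:component}
Let $C$ be a component of $\Gamma$ with at least two vertices. There is a label preserving isomorphism $\psi$ from $C$ onto a component of $\Gamma'$ such that $\partial\varphi(I+s)=\partial\psi(s)$ and $\psi(s)\sim\theta s$ for all $s\in C$.
\end{prop}

\begin{proof}
If $C=\{s,t\}$, put $\psi(s):=a_{st}$ and $\psi(t):=a_{ts}$. The assertion then follows from Lemmas~\ref{lem:twins} and~\ref{lem:full}(1). So let $|C|\geq3$.

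If $\deg s\geq2$, let $\psi(s)$ be the center of $\partial A_s$. Either condition (2) of Lemma~\ref{lem:full} holds, or $\psi(s)$ is not a center of $\partial A_t$ for some neighbor $t$. In the latter case $\deg t\geq2$ and condition (1) holds. If $s$ has only one neighbor $t$, then $\deg t\geq2$. We let $\psi(s)$ be the end of $\sigma(\{s,t\})$ other than $\psi(t)$, and condition (1) holds again. Thus $\partial A_s=\partial\psi(s)$ for all $s\in C$.

By Lemma~\ref{lem:twins}, neighbors $s$ and $t$ have different images, so $\sigma(\{s,t\})=\{\psi(s),\psi(t)\}$. Therefore $\psi$ is a label preserving graph homomorphism which maps $\partial s$ bijectively onto $\partial\psi(s)$. Its image is a component $C'$, and $|C|\geq|C'|$. Fix $s\in C$ and repeat the construction for $\varphi^{-1}$, $C'$ and the uncut set $\varphi(I+s)+\psi(s)$. This maps $C'$ onto the component whose edges include $\partial(I+s)$, that is, onto $C$. Hence $\psi$ is an isomorphism.

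It remains to compare $\psi$ and $\theta$ on an edge $e=\{s,t\}$ of $C$. If $\psi(s)=a_{st}$, then $\psi(t)=a_{ts}$ and Lemma~\ref{lem:twins} applies. Otherwise $\psi(s)\sim\theta t$ and $\psi(t)\sim\theta s$, and it suffices to show $s\sim t$. By symmetry we may assume that there is a second edge $f=\{s,u\}$. From $\psi(s)\notin A_s$ we get $\psi(s)=a_{us}$ and $\psi(u)=a_{su}$. So $u\sim t$ and $\psi(u)\sim\theta s$. The set $A_t+A_u=D_e+D_f$ lies in $\dn\theta t$, and by Corollary~\ref{cor:theta}(2) it contains a twin $v$ of $\theta t$. Then $v\sim\psi(s)$, but $v\neq\psi(s)$ because $\psi(s)\in D_e\cap D_f$. Now \eqref{eq:common} yields $v\in\{\psi(t),\psi(u)\}$. Thus $\theta t\sim v\sim\theta s$.
\end{proof}

Different components of $\Gamma$ may be sent to the same component of $\Gamma'$ by this construction. We overcome this by letting $I$ vary and counting.

\begin{thm}\label{thm:main}
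Let $k$ be a field and let $(W,S)$ and $(W',S')$ be Coxeter systems of finite rank. The $k$-algebras $H_k(W,S)$ and $H_k(W',S')$ are isomorphic if and only if the two Coxeter systems are isomorphic.
\end{thm}

\begin{proof}
Only one implication needs a proof, and we keep the notation $\varphi$. Color each vertex of $\Gamma$ and $\Gamma'$ by its class of twins, and identify the two sets of colors through $\theta_\emptyset$. The \emph{type} of a component is its isomorphism class as a graph with labeled edges and colored vertices. Let $\tau$ be a type with at least two vertices, occurring $n$ times in $\Gamma$ and $n'$ times in $\Gamma'$. We claim that $n=n'$.

Choose a color $T$ that is $\preceq$-minimal among the colors of $\tau$. Put $U:=\dn T$ and
\[
\Omega:=\{A\subseteq U\mid\partial A=\partial s\text{ for some $s\in T$ in a component of type }\tau\}.
\]
Let $\alpha\geq1$ be the number of uncut subsets of $U$. Let $\beta\geq1$ be the number of distinct sets $\partial s$ with $s$ of color $T$ in one component of type $\tau$. Then $|\Omega|=\alpha\beta n$. The analogous set for $\Gamma'$ has size $|\Omega'|=\alpha'\beta n'$.

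The map $A\mapsto\varphi(A)+\varphi(\emptyset)$ is a bijection from $2^U$ to $2^{\theta_\emptyset U}$ under which the uncut sets correspond. Hence $\alpha=\alpha'$. Let $A\in\Omega$ with $\partial A=\partial s$ as above. Then $I:=A+s\subseteq\dn s$ is uncut, and we apply Proposition~\ref{prop:component} to $I$ and the component $C$ of $s$. By the choice of $T$ and Corollary~\ref{cor:theta}(3), we have $\psi(t)\sim\theta_It\sim\theta_\emptyset t$ for all $t\in C$. So $\psi(C)$ has type $\tau$, and $\varphi(A)+\varphi(\emptyset)\in\Omega'$. Thus $|\Omega|\leq|\Omega'|$. The same argument for $\varphi^{-1}$, with the uncut set $\varphi(\emptyset)$ in place of $\emptyset$, gives the reverse inequality. This proves the claim.

We can therefore match the components with at least two vertices by isomorphisms which preserve labels and colors. Each color occurs equally often in $S$ and in $S'$, so this matching extends to a color preserving bijection $S\to S'$. It identifies the edges together with their labels. Whether $m(s,t)=\infty$ depends only on the colors of $s$ and $t$, so it also identifies the infinite entries, by Proposition~\ref{prop:theta}(1). All other entries off the diagonal are equal to $2$.
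\end{proof}

For a commutative ring $R$ and $q\in R$, the Iwahori--Hecke algebra $\mathcal H_{R,q}(W,S)$ is the $R$-algebra generated by elements $T_s$, $s\in S$, subject to the braid relations and $(T_s-q)(T_s+1)=0$.

\begin{cor}\label{cor:hecke}
Two Coxeter systems $(W,S)$ and $(W',S')$ of finite rank are isomorphic in each of the following cases.
\begin{enumerate}
\item $\mathcal H_{R,q}(W,S)\cong\mathcal H_{R,q}(W',S')$ as $R$-algebras, where $q\in R$ is not a unit. This includes the generic Hecke algebras over $\Z[q]$.
\item Both systems are right-angled, and $kW\cong kW'$ as $k$-algebras for a field $k$ of characteristic other than $2$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), reduce modulo a maximal ideal containing $q$ and set $\pi_s=-T_s$. In (2), set $\pi_s=(1+s)/2$. In both cases we obtain the presentation of the 0-Hecke algebra, and Theorem~\ref{thm:main} applies.
\end{proof}

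\begin{exa}
Corollary~\ref{cor:hecke}(1) fails for every unit $q$, as one sees from a diagram twist in the sense of \cite{BMMN}. Let $S=\{r,s,t,u\}$ with $m(r,s)=m(s,t)=m(t,u)=3$ and all other entries off the diagonal infinite. If $q$ is a unit, then so is $\Delta:=T_sT_tT_s$, and $\Delta T_t\Delta^{-1}=T_s$. Replacing the generator $T_u$ by $\Delta T_u\Delta^{-1}$ turns its braid relation with $T_t$ into one with $T_s$ and changes no other relation. Hence the path and the star on four vertices have isomorphic Hecke algebras. In particular, their generic Hecke algebras are isomorphic over $\Z[q,q^{-1}]$ but not over $\Z[q]$.
\end{exa}

\end{document}
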